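# Randomised First-Order Logic on Words with Order and Successor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the question of Eickmeyer and Grohe whether bounded-error randomised first-order logic can be derandomised on finite words. With the order relation it cannot: it defines non-regular languages, and in fact every language of uniform $\mathrm{BPAC}^0$ that has a neutral letter. With the successor relation alone it can.

## 1. Introduction

The expressive power of first-order logic (FO) on finite words depends on the relations available between positions. With the order it defines the star-free languages, and with the successor alone the locally threshold testable ones (see [22]). With addition and multiplication it defines the languages of dlogtime-uniform $\mathrm{AC}^0$ [7].

Eickmeyer and Grohe [14] introduced a randomised version of the logic, called BPFO. A sentence $\varphi$ may use extra relation symbols $\vec R$, which are interpreted uniformly at random. It defines a language $L$ when

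$$
w\in L\ \Longrightarrow\ \Pr[(w,\vec R)\models\varphi]\ge \tfrac23,
\qquad
w\notin L\ \Longrightarrow\ \Pr[(w,\vec R)\models\varphi]\le \tfrac13 .
$$

They proved that BPFO is not contained in monadic second-order logic (MSO) on general ordered structures, and that it is stronger than FO in the presence of addition. Among their open problems they asked whether BPFO can be derandomised on word models. Eickmeyer [13] proved two non-definability results in this direction: even length is not definable in $\mathrm{BPFO}[<]$, and some star-free language is not definable in $\mathrm{BPFO}[+1]$.

This article settles the question for both standard kinds of word model. The two answers are opposite.

**Results regarding $\mathrm{FO}[<]$.** A random binary relation on a linear order defines, with high probability, an increasing map of the whole order into an initial segment of arithmetic. We deduce that $L\in\mathrm{BPFO}[<]$ exactly when $L$, padded with a neutral letter, belongs to $\mathrm{BPFO}[+,\times]$, the logical form of uniform $\mathrm{BPAC}^0$ (Theorem 4.1).

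The Crane Beach conjecture asserted that numerical predicates other than the order do not help to define languages with a neutral letter. It is false for $\mathrm{FO}[+,\times]$ [6]. Our theorem shows that its analogue for $\mathrm{BPFO}[+,\times]$ is true (Corollary 4.2). It also shows that $\mathrm{BPFO}[<]$ cannot be derandomised even within MSO, and that derandomising it within $\mathrm{FO}[+,\times]$ is equivalent to derandomising uniform $\mathrm{BPAC}^0$ (Corollary 4.3).

**Results regarding $\mathrm{FO}[<]$ with random sets.** One binary random relation and one-sided error suffice to define a non-regular language. This arity is optimal: unary random relations add nothing to $\mathrm{FO}[<]$ (Theorem 5.1).

**Results regarding $\mathrm{FO}[+1]$.** We prove that $\mathrm{BPFO}[+1]=\mathrm{FO}[+1]$, for random relations of any arity (Theorem 6.1). The proof gives a stronger statement about non-uniform computation. If polynomial-size constant-depth circuits recognise $L$ when the input word is stored as a linked list, in a memory that may have unused cells, then $L$ is locally threshold testable.

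**Related Work.** Random relations were used to define arithmetic on small parts of a structure by Kaufmann and Shelah [16] and by Compton, Henson and Shelah [11]. Their use for quantifying over subsets of a set of logarithmic size also appears in [14]. We combine these ideas with the randomised search trees of Seidel and Aragon [21] in order to reach every position of the word. Our non-regular language is a variant of the counter language of [6].

On successor words, Schweikardt and Segoufin [20] characterised the regular languages definable in addition-invariant FO. Anderson, van Melkebeek, Schweikardt and Segoufin [3] proved polylogarithmic locality for invariant FO with arbitrary numerical predicates. The last step of Section 6 is a reduction from parity of the kind used in these papers. The main work in that section is to prove regularity first. For this we use the lower bound for products of permutations of Ajtai [1] and Beame, Impagliazzo and Pitassi [8], together with a commutator in the style of Barrington [4].

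## 2. Technical Background

We write $[n]=\{0,\dots,n-1\}$. Logarithms are in base $2$.

### 2.1. Words and Semigroups

A language is a set $L\subseteq\Sigma^+$ of non-empty words over a finite alphabet. We write $w\approx_L w'$ if both words or neither belong to $L$. We write $x\equiv_L x'$ if $uxv\approx_L ux'v$ for all $u,v\in\Sigma^*$.

The quotient $\Sigma^+/{\equiv_L}$ is the *syntactic semigroup* of $L$. It is finite exactly when $L$ is regular. A finite semigroup is *aperiodic* if every element $s$ satisfies $s^m=s^{m+1}$ for all large $m$.

A letter $e$ is *neutral* for $L$ if $uev\approx_L uv$ whenever $uv$ is non-empty. For a new letter $\square$, let $\mathrm{pad}(L)$ be the set of words over $\Sigma\cup\{\square\}$ that become words of $L$ when all letters $\square$ are erased.

### 2.2. Circuits

Circuits have AND and OR gates of unbounded fan-in. Negations are not counted in the size or the depth. An *$\mathrm{AC}^0$ family* is a possibly non-uniform sequence of circuits $C_N$ of bounded depth and size polynomial in $N$. We use three known results.

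**Theorem 2.1** (Ajtai and Ben-Or [2]). *Suppose that an $\mathrm{AC}^0$ family with additional uniformly random input bits computes a sequence of partial Boolean functions, with error at most $1/3$ on every input in their domains. Then a deterministic $\mathrm{AC}^0$ family computes these functions on their domains.*

The theorem is often stated for total functions. Its proof, by repetition, approximate majority and a union bound over the inputs, does not use totality.

The *average sensitivity* of a Boolean function is the expected number, for a uniformly random input, of coordinates whose flip changes the value.

**Theorem 2.2** (Boppana [10]). *For fixed $d$, a function computed by a circuit of depth $d$ and size $S\ge2$ has average sensitivity $O((\log S)^d)$.*

Permutations of $[m]$ are given to circuits as $m\times m$ permutation matrices. The *product* of $(\sigma_1,\dots,\sigma_k)$ is $\sigma_k\circ\dots\circ\sigma_1$.

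**Theorem 2.3** ([1, 8]; see also [18, Theorem 1.1]). *For all $c,d$ there is $k$ such that, for all sufficiently large $m$, no circuit of depth $d$ and size $m^c$ decides for all $k$-tuples of permutations of $[m]$ whether their product fixes $0$.*

## 3. Syntax and Semantics of Randomised First-Order Logic

### 3.1. Logic FO and finite words

A word $w$ of length $n$ is a structure with universe $[n]$ and a unary relation $P_a$ for every letter $a$. In $\mathrm{FO}[+1]$ we add the successor relation, in $\mathrm{FO}[<]$ the order, and in $\mathrm{FO}[+,\times]$ the order and the graphs of addition and multiplication. The name of a logic also denotes the class of languages it defines.

Part (1) below is due to Schützenberger, McNaughton and Papert. For part (2) see [9, 23]. Both are proved in [22].

**Theorem 3.1.**

1. *$L\in\mathrm{FO}[<]$ if and only if its syntactic semigroup is finite and aperiodic.*
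2. *$L\in\mathrm{FO}[+1]$ if and only if its syntactic semigroup is finite, aperiodic, and satisfies $exfyezf=ezfyexf$ for all elements $x,y,z$ and all idempotents $e,f$.*

Let $\mathrm{BIT}(a,i)$ mean that the binary digit of weight $2^i$ in $a$ is $1$. All definitions in the next theorem are first-order and independent of $n$.

**Theorem 3.2** ([12, 15, 19]).

1. *Over $([n],<)$, the relation $\mathrm{BIT}$ and the pair $+,\times$ are definable from each other.*
2. *Arithmetic on $[n^2]$, with numbers written as pairs, is definable in $([n],<,+,\times)$.*
3. *For a unary relation $A$, the property "$|A|=i$ and $i\le\log n$" is definable in $([n],<,+,\times,A)$.*

### 3.2. Logic BPFO and random relations

Let $\mathcal N$ be one of the three choices of numerical relations above, and let $\vec R$ be a finite list of new relation symbols of positive arity. A random interpretation puts each tuple of positions into each relation independently with probability $1/2$.

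The class $\mathrm{BPFO}[\mathcal N]$ consists of the languages defined by first-order sentences over $\mathcal N$, the letter predicates and $\vec R$, in the sense of the Introduction. For $\mathrm{RFO}[\mathcal N]$ we require probability $0$ on words outside the language. By repeating a sentence with fresh random symbols, the error can be reduced to any positive constant.

In [14] the probability gap is required on all structures of the vocabulary, whereas we require it only on words. With the order this makes no difference, because being a word is then a first-order property. With the successor our convention admits more sentences, so Theorem 6.1 holds under both conventions.

### 3.3. Listings

**Definition 3.3.** Let $w$ be a word of length $n$ and let $g\colon[n]\to[N]$ be injective. The corresponding *$N$-listing* of $w$ has universe $[N]$, the label $w(i)$ on $g(i)$, and an edge from $g(i)$ to $g(i+1)$ for each $i<n-1$. It has no other labels or edges. The listing is *increasing* if $g$ is.

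An $N$-listing is coded by $N^2+|\Sigma|N$ bits. A language $L$ is *recognised on listings* if there is an $\mathrm{AC}^0$ family such that $C_N$ accepts an $N$-listing of $w$ exactly when $w\in L$. Nothing is required on other inputs. Recognition *on increasing listings* is defined likewise.

**Lemma 3.4.** *Every language in $\mathrm{BPFO}[+1]$ is recognised on listings. Every language in $\mathrm{BPFO}[<]$ is recognised on increasing listings.*

*Proof.* Restrict all quantifiers of the defining sentence to labelled elements. Interpret the successor by the edges in the first case, and the order by the usual order of $[N]$ in the second. Random relations on $[N]$ restrict to uniformly random relations on the labelled elements, so the acceptance probability is unchanged. Replace quantifiers by gates and apply Theorem 2.1. ∎

## 4. FO[<] extended with random relations

The following theorem determines the expressive power of randomness on ordered words.

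**Theorem 4.1.** *For every language $L$,*

$$
L\in\mathrm{BPFO}[<]\iff \mathrm{pad}(L)\in\mathrm{BPFO}[+,\times],
$$

*and the same holds for $\mathrm{RFO}$. If $\mathrm{pad}(L)\in\mathrm{FO}[+,\times]$, then $L$ is definable in $\mathrm{RFO}[<]$ with a single binary random relation.*

**Corollary 4.2.** *$\mathrm{BPFO}[<]$ and $\mathrm{BPFO}[+,\times]$ define the same languages with a neutral letter.*

*Proof.* Suppose $e$ is neutral for $L\in\mathrm{BPFO}[+,\times]$. To define $\mathrm{pad}(L)$, read $\square$ as $e$ and require some letter other than $\square$. Then apply Theorem 4.1. ∎

**Corollary 4.3.**

1. *Some non-regular language is definable in $\mathrm{RFO}[<]$ with one binary random relation. Hence $\mathrm{BPFO}[<]$ is not contained in MSO on words.*
2. *$\mathrm{BPFO}[<]\subseteq\mathrm{FO}[+,\times]$ if and only if $\mathrm{BPFO}[+,\times]=\mathrm{FO}[+,\times]$.*

*Proof.* Let $\Gamma$ be an alphabet disjoint from $\{0,1,\square\}$. For $w=a_1\cdots a_n\in\Gamma^+$ and $k=\lfloor\log n\rfloor+1$, put

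$$
w^\sharp=a_1\,\mathrm{bin}_k(1)\;a_2\,\mathrm{bin}_k(2)\cdots a_n\,\mathrm{bin}_k(n),
$$

where $\mathrm{bin}_k$ is the binary expansion with $k$ digits, most significant first. For $K\subseteq\Gamma^+$ let $K^\sharp=\{w^\sharp\mid w\in K\}$.

Consider a word $W$ of length $N$ over $\Gamma\cup\{0,1,\square\}$. Call a position labelled in $\Gamma$ a *head*. Its *block* consists of the positions labelled $0$ or $1$ between it and the next head, or the end of the word.

By Theorem 3.2, we can say in $\mathrm{FO}[+,\times]$ that all blocks have the same size $k$, with $1\le k\le\log N$. In that case we can locate the $j$-th digit of a block, and so define the value of the block as an element of $[N]$. We require further that:

- the first letter other than $\square$ exists and is a head;
- the values of the blocks are $1,2,\dots,n$, in this order;
- the last block starts with $1$.

These conditions hold exactly when $W$ is a padding of some $w^\sharp$. Here the bound on $k$ is no restriction, since every such padding has $2^k\le 2n\le N$. When the conditions hold, $w$ and its arithmetic are definable on the initial segment $[n]$ of $W$. Therefore $K\in\mathrm{FO}[+,\times]$ implies $\mathrm{pad}(K^\sharp)\in\mathrm{FO}[+,\times]$, and likewise for $\mathrm{BPFO}[+,\times]$.

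For (1), apply Theorem 4.1 to $(a^+)^\sharp$. The words of this language have lengths $n(\lfloor\log n\rfloor+2)$. The gaps between consecutive lengths tend to infinity, so the language is not regular.

For (2), assume $\mathrm{BPFO}[<]\subseteq\mathrm{FO}[+,\times]$ and take $K\in\mathrm{BPFO}[+,\times]$. Theorem 4.1 gives $K^\sharp\in\mathrm{BPFO}[<]$, and hence $K^\sharp\in\mathrm{FO}[+,\times]$. For $n\ge3$ we have $|w^\sharp|\le n^2$, and Theorem 3.2 interprets $w^\sharp$ with its arithmetic on pairs of positions of $w$. The finitely many shorter words are treated explicitly. Thus $K\in\mathrm{FO}[+,\times]$. The converse implication is immediate. ∎

Theorem 4.1 rests on the following construction.

**Proposition 4.4.** *There are first-order formulas over $\{<,R\}$, with $R$ binary, that define a set $D$ of $39$-tuples, relations $<^D,+^D,\times^D$ on $D$, and a relation $f\subseteq[n]\times D$. There is also a sentence $\theta$ such that:*

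1. *if $([n],<,R)\models\theta$, then $(D,<^D,+^D,\times^D)$ is isomorphic to $([N],<,+,\times)$ for $N=|D|$, and $f$ is a strictly increasing function from $[n]$ to $D$;*
2. *for random $R$, the sentence $\theta$ holds with probability $1-O(1/n)$.*

*Proof.* Given the formulas constructed below, let $\theta$ say that $<^D$ linearly orders $D$, that $+^D$ and $\times^D$ obey the recursive definitions of addition and multiplication along this order, and that $f$ is a strictly increasing function. On a finite order the recursions have unique solutions, so (1) holds. It remains to give formulas that work for most $R$.

Put

$$
R_z=\{x\mid R(z,x)\},\qquad \ell=\lfloor\tfrac12\log n\rfloor,\qquad s=\lfloor\sqrt{\ell/2}\rfloor .
$$

Assume $n$ is large enough that $6\log n+1\le13\ell\le s^3$. A set is *small* if it has at most $13\ell$ elements.

**The search tree.** Suppose the rows $R_z$ are pairwise distinct. Say that $y$ has *higher priority* than $x$ if the least element of $R_x\triangle R_y$ lies in $R_y$. This is a definable linear order.

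Build a binary tree on $[n]$ as follows. The root is the position of highest priority. Its two subtrees are built recursively from the positions to its left and to its right. Write $y\sqsubseteq x$ if $y$ is an ancestor of $x$, allowing $y=x$. This holds exactly when $y$ has the highest priority in the closed interval between $x$ and $y$, so $\sqsubseteq$ is definable. Let $d(x)$ be the number of proper ancestors of $x$.

**Claim 4.5.** *With probability $1-O(1/n)$, both of the following hold.*

- **(G1)** *For every non-empty $A\subseteq[n]$, every $t\ge1$ with $t|A|\le\ell$, and all $B_0,\dots,B_{t-1}\subseteq A$, there is $z\le n-t$ such that $R_{z+j}\cap A=B_j$ for all $j<t$.*
- **(G2)** *The rows are pairwise distinct, and $d(x)<6\log n$ for all $x$.*

*Proof.* Condition (G1) has at most $\ell\,2^\ell(n+1)^\ell$ instances. For each instance, take $\lfloor n/\ell\rfloor$ disjoint intervals of $t$ rows. They succeed independently, each with probability at least $2^{-\ell}\ge n^{-1/2}$. Hence (G1) fails with probability at most

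$$
\ell\,2^\ell(n+1)^\ell\exp\big(-\lfloor n/\ell\rfloor n^{-1/2}\big)=O(1/n).
$$

The rows are distinct with probability at least $1-n^22^{-n}$. Conditioned on this, the priority order is uniformly random. Fix $x$ and let $X$ be the number of its ancestors greater than $x$. The event $x+j\sqsubseteq x$ says that $x+j$ has the highest priority among $x,\dots,x+j$. These record events are independent and have probabilities $1/(j+1)$. Thus

$$
\mathbb E\big[2^X\big]=\prod_{j=1}^{n-1-x}\Big(1+\frac1{j+1}\Big)\le n .
$$

Markov's inequality gives $\Pr[X\ge3\log n]\le n^{-2}$. The same bound holds on the left of $x$, and a union bound over $x$ proves (G2). ∎

From now on assume (G1) and (G2).

**Quantifying over subsets.** A tuple $\vec z=(z_1,a_1,b_1,\dots,z_{13},a_{13},b_{13})$ describes the set

$$
\langle\vec z\rangle=\bigcup_{i=1}^{13}\{x\in R_{z_i}\mid a_i\le x\le b_i\}.
$$

A small set $A$ splits into thirteen consecutive parts, possibly empty, of size at most $\ell$. By (G1) with $t=1$, every subset of $A$ has the form $A\cap\langle\vec z\rangle$. We can therefore quantify over the subsets of any small set that is definable with parameters.

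**Comparing cardinalities.** For definable sets $A,B$, let $\mathrm{Eq}_1(A,B)$ say that either both are empty, or there is an interval $J$ such that $R\cap(J\times A)$ and $R\cap(J\times B)$ are bijections from $J$ onto $A$ and $B$, respectively.

This implies $|A|=|B|$. Conversely, suppose $1\le t=|A|=|B|\le s$. Enumerate $A=\{a_j\mid j<t\}$ and $B=\{b_j\mid j<t\}$ so that every common element has the same index in both lists. Since $t|A\cup B|\le2s^2\le\ell$, we may apply (G1) to $A\cup B$ and the sets $\{a_j,b_j\}$. This gives the required interval.

For $M\subseteq A$ and $x\in M$, the *piece* of $A$ ending at $x$ is the set of $y\in A$ such that $x$ is the least element of $M$ with $y\le x$. The elements of $A$ in no piece form the *remainder*. Let $\mathrm{Eq}_{j+1}(A,B)$ say that there are $M\subseteq A$ and $M'\subseteq B$ such that:

- $\mathrm{Eq}_j(M,M')$ holds;
- $\mathrm{Eq}_1$ holds between every piece of $A$ and every piece of $B$;
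- $\mathrm{Eq}_1$ holds between the two remainders.

By induction, $\mathrm{Eq}_{j+1}(A,B)$ implies $|A|=|B|$. Conversely, it holds for small sets with $|A|=|B|\le s^{j+1}$: put every $s$-th element of $A$ into $M$, and every $s$-th element of $B$ into $M'$. Thus, whenever $A$ is small, $\mathrm{Eq}_3(A,B)$ expresses $|A|=|B|$.

**Arithmetic.** The proper ancestors of $x$ form a small set. Comparing it with initial segments defines the function $d$. Let $h=\max_x d(x)$ and $I=\{0,\dots,h\}$. This set is definable and small.

On $I$, we have $a+b=c$ exactly when $b\le c$ and the intervals $[0,a)$ and $[b,c)$ have equal size. For $a\ge1$, we have $ab=c$ exactly when some $M\subseteq I$ has minimum $0$, maximum $c$, consecutive differences $a$, and $b$ non-zero elements. So $+$ and $\times$ are definable on $I$, and by Theorem 3.2 so is $\mathrm{BIT}$.

Let $D$ consist of the tuples $\vec z$ that are lexicographically least among those with the same set $I\cap\langle\vec z\rangle$. Then $D$ is in bijection with the subsets of $I$. Identify $X\subseteq I$ with the number $\sum_{i\in X}2^i$, and so $D$ with $[2^{h+1}]$. The order and the bit relation on $D$ are defined by

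$$
X<Y\iff X\ne Y\ \wedge\ \max(X\triangle Y)\in Y,
$$

$$
\mathrm{BIT}(X,Y)\iff\exists i\in X.\ Y=\{j\in I\mid \mathrm{BIT}(i,j)\}.
$$

A second use of Theorem 3.2 defines $+^D$ and $\times^D$.

**The embedding.** Put

$$
f(x)=\{\,h-d(y)\mid y\sqsubseteq x,\ y\le x\,\}.
$$

This is a definable map into $D$. Distinct ancestors of $x$ correspond to distinct binary digits, and those nearer to the root are more significant.

Let $x<x'$ and let $y$ be their lowest common ancestor, so that $x\le y\le x'$. Every proper ancestor of $y$ lies on the same side of $x$ and $x'$. Hence $f(x)$ and $f(x')$ agree on all digits above $h-d(y)$.

If $x<y$, then digit $h-d(y)$ is $0$ in $f(x)$ and $1$ in $f(x')$. If $x=y$, then this digit is $1$ in both and all lower digits of $f(x)$ are $0$, whereas the lower digit $h-d(x')$ of $f(x')$ is $1$. In both cases $f(x)<f(x')$.

Thus, for large $n$, conditions (G1) and (G2) imply $\theta$. This proves Proposition 4.4. ∎

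*Proof of Theorem 4.1.* Given a sentence for $L$, restrict its quantifiers to the positions not labelled $\square$, and require that such a position exists. The result defines $\mathrm{pad}(L)$ with the same error bounds.

Conversely, let $\psi$ define $\mathrm{pad}(L)$ with error at most $1/10$. Given a word $w$ and a relation $R$ satisfying $\theta$, let $w_R$ be the word on $D$ with letter $w(x)$ at $f(x)$ and $\square$ elsewhere. Since $f$ is strictly increasing, $w_R\in\mathrm{pad}(L)$ exactly when $w\in L$.

Translate $\psi$ through this interpretation, replacing each random symbol of arity $r$ by a fresh random symbol of arity $39r$. Call the result $\psi^*$. Each element of $D$ is a single tuple. So, for fixed $R$, the fresh symbols induce independent uniformly random relations on $D$, and $\psi^*$ has the same acceptance probability as $\psi$ on $w_R$.

For all sufficiently long words, $\theta$ fails with probability at most $1/10$. On these words $\theta\wedge\psi^*$ defines $L$ with error at most $1/5$. The finitely many other words are handled by explicit first-order sentences. The construction preserves acceptance probability $0$ outside $L$. If $\psi$ is deterministic, then $R$ is the only random symbol. ∎

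## 5. FO[<] extended with random sets

The separation in Corollary 4.3 needs both a non-regular language and a random relation of arity at least two.

**Theorem 5.1.** *Let $L\in\mathrm{BPFO}[<]$. If $L$ is regular, or is definable using only unary random relations, then $L\in\mathrm{FO}[<]$.*

The regular case also follows from the description of the regular languages in $\mathrm{AC}^0$ in [5]. We derive it from the next lemma, which is needed again in Section 6.

**Lemma 5.2.** *Let $L$ be recognised on increasing listings. There is $m_0\ge2$ such that, for all $m\ge m_0$, $u,v\in\Sigma^*$ and $z\in\Sigma^+$ with $|uz^{2m}v|\le m^2$,*

$$
uz^mv\approx_L uz^{m-1}v .
$$

*In particular, if $L$ is regular then its syntactic semigroup is aperiodic.*

*Proof.* Put $N=|uz^{2m}v|$. For $b\in\{0,1\}^{2m}$, remove the labels from the $i$-th copy of $z$ whenever $b_i=0$, and link each remaining position to the next remaining one. If $b$ has $j\ge1$ ones, the result is an increasing $N$-listing of $uz^jv$.

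Each bit of this listing is a constant or a conjunction of literals in $b$. Applying $C_N$ gives a function of $b$ with a circuit of bounded depth and size $m^{O(1)}$. These bounds depend only on $L$.

If the conclusion fails, then at every input with $m$ ones, flipping any of those ones changes the value. The average sensitivity is then at least

$$
m\binom{2m}{m}4^{-m}=\Omega(\sqrt m).
$$

For large $m$ this contradicts Theorem 2.2.

If $L$ is regular, finitely many contexts $(u,v)$ suffice to test $\equiv_L$. For fixed $z$ and large $m$, all of them satisfy the length bound. Hence $z^m\equiv_L z^{m-1}$. ∎

*Proof of Theorem 5.1.* For regular $L$, combine Lemmas 3.4 and 5.2 with Theorem 3.1(1).

Suppose $L$ is defined using $r$ unary random relations. The defining sentence is equivalent to a deterministic finite automaton over $\Sigma\times\{0,1\}^r$. Choosing the second component of each letter at random gives a probabilistic automaton over $\Sigma$, whose acceptance probabilities avoid the interval $(1/3,2/3)$. By Rabin's theorem [17], a probabilistic finite automaton with an isolated cut-point recognises a regular language. So $L$ is regular, and the first case applies. ∎

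## 6. FO[+1] extended with random relations

When the order is replaced by the successor, random relations of every arity can be eliminated.

**Theorem 6.1.** *For every language $L$, the following are equivalent:*

1. *$L\in\mathrm{FO}[+1]$;*
2. *$L\in\mathrm{BPFO}[+1]$;*
3. *$L$ is recognised on listings.*

The implication (1)⇒(2) is trivial, and (2)⇒(3) is Lemma 3.4. For the remaining one, fix a language $L$ recognised on listings by circuits $C_N$ of depth $d$ and size at most $N^c$ for $N\ge2$.

We first show that these circuits cannot detect certain rearrangements of a word at a frequently occurring factor. This allows us to shorten every long word inside contexts of comparable length. By shortening the contexts too, we obtain regularity. Finally we check the conditions of Theorem 3.1(2).

**Rearranging a word.** A circuit *separates* two sets of inputs if it has one value on the first set and the other value on the second.

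**Lemma 6.2.** *There are $k$ and $m_1$ with the following property. For every $m\ge m_1$ and every $3$-cycle $\tau$ of $[m]$, no circuit of depth $d$ and size $m^{2c}$ separates the $k$-tuples of permutations with product $\tau$ from those with product $\mathrm{id}$.*

*Proof.* Take $k_0$ from Theorem 2.3 for depth $d$ and exponent $4c$, and put $k=4k_0+4$.

Consider $k_0$ permutations of $[m-2]$ with product $\sigma$. Extend them to $[m]$ by fixing $a=m-2$ and $b=m-1$. Put

$$
\lambda=\sigma\circ(0\ a)\circ\sigma^{-1}=(\sigma(0)\ a),
\qquad
\pi=\lambda\circ(0\ b)\circ\lambda\circ(0\ b).
$$

If $\sigma(0)\ne0$, then the transpositions $\lambda$ and $(0\ b)$ are disjoint, so $\pi=\mathrm{id}$. If $\sigma(0)=0$, then $\pi=(a\ b)\circ(0\ b)$, which is a fixed $3$-cycle.

The displayed formulas write $\pi$ as a product of $k$ permutations. Each factor is an input permutation, the inverse of one, or a constant. Inversion transposes the matrix, so every matrix entry is an input bit or a constant. Conjugating all factors by one fixed permutation turns the $3$-cycle into $\tau$.

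A separating circuit would therefore decide whether $\sigma(0)=0$ in depth $d$ and size $m^{2c}\le(m-2)^{4c}$. For large $m$ this contradicts the choice of $k_0$. ∎

Fix $k$ and $m_1$ as in the lemma.

**Lemma 6.3.** *Let $p\in\Sigma^{k+1}$. Suppose that a word $w$ has a family of $m\ge m_1$ pairwise disjoint occurrences of $p$, and that $|w|\le m^2$. If $w=u\,p\,y\,p\,y'\,p\,v$, where the three displayed occurrences belong to the family, then*

$$
w\ \approx_L\ u\,p\,y'\,p\,y\,p\,v .
$$

*Proof.* Write $(i,j)$ for position $j$ of occurrence $i$, where $i\in[m]$ and $0\le j\le k$. Given permutations $\sigma_1,\dots,\sigma_k$ of $[m]$, change the successor structure of $w$ by replacing

$$
(i,j-1)\to(i,j)\qquad\text{with}\qquad(i,j-1)\to(\sigma_j(i),j)
$$

for all $i$ and all $1\le j\le k$. Call the result $\mathcal B$. Every bit of $\mathcal B$ is a constant or an entry of one of the permutation matrices.

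Let $\pi_0=\mathrm{id}$, $\pi_j=\sigma_j\circ\pi_{j-1}$ and $\pi=\pi_k$. Let $\mathcal A_\pi$ be obtained from $w$ by changing only the edges that leave the occurrences: the successor of $(i,k)$ becomes the position that follows $(\pi(i),k)$ in $w$. If there is no such position, then $(i,k)$ has no successor.

Consider the bijection that sends $(i,j)$ to $(\pi_j(i),j)$ and fixes all other positions. It preserves labels, and maps the edges inside the occurrences onto the new edges of $\mathcal B$. Every other edge of $\mathcal A_\pi$ ends outside the occurrences or at some $(i,0)$, and these positions are fixed. Such edges are therefore mapped onto the unchanged edges of $w$. So the bijection is an isomorphism from $\mathcal A_\pi$ to $\mathcal B$.

If $\pi=\mathrm{id}$, it follows that $\mathcal B$ is a listing of $w$.

Now let $\alpha,\beta,\gamma$ be the three displayed occurrences, from left to right, and suppose that $\pi$ is the cycle $\alpha\mapsto\beta\mapsto\gamma\mapsto\alpha$. The path in $\mathcal A_\pi$ visits

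$$
u,\quad\alpha,\quad y',\quad\gamma,\quad y,\quad\beta,\quad v
$$

in this order. Hence $\mathcal B$ is a listing of $u\,p\,y'\,p\,y\,p\,v$.

If exactly one of the two words belonged to $L$, then $C_{|w|}$ applied to $\mathcal B$ would separate the two products. It has depth $d$ and size at most $m^{2c}$, contrary to Lemma 6.2. ∎

**Shortening a word.** We use these rearrangements to gather many copies of a factor in one place, where Lemma 5.2 allows us to delete one of them.

**Lemma 6.4.** *There is $n_0$ such that every word $x$ with $|x|\ge n_0$ has a shorter non-empty word $x'$ satisfying*

$$
uxv\approx_L ux'v\qquad\text{whenever }|u|+|v|\le2|x| .
$$

*Proof.* Put $B=(k+1)(|\Sigma|^{k+1}+1)$. When a word of length $B$ is cut into pieces of length $k+1$, two pieces are equal. So the word contains a factor $pyp$ with $|p|=k+1$.

Let $n=|x|$ and take $\lfloor n/B\rfloor$ disjoint blocks of length $B$ in $x$. Some $m\ge\lfloor n/B\rfloor/|\Sigma|^B$ of these blocks are equal. Choose a factor $pyp$ of their common value and put $z=yp$. Then

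$$
x=x_0\,(pz\,x_1)(pz\,x_2)\cdots(pz\,x_m).
$$

Choose $n_0$ so that $n\ge n_0$ guarantees $m\ge\max(m_0,m_1)$ and $4n\le m^2$. For $1\le i\le m$ put

$$
x^{(i)}=x_0\,(pz^i x_1)\,(p\,x_2)\cdots(p\,x_i)\,(pz\,x_{i+1})\cdots(pz\,x_m).
$$

All these words have length $n$, and $x^{(1)}=x$. Let $x'$ be $x^{(m)}$ with $z^m$ replaced by $z^{m-1}$.

Fix $u,v$ with $|u|+|v|\le2n$. For $i<m$, put $y_i=z^ix_1(p\,x_2)\cdots(p\,x_i)$ and $t_i=x_{i+1}(pz\,x_{i+2})\cdots(pz\,x_m)$. Then

$$
x^{(i)}=x_0\;p\,y_i\,p\,y\,p\;t_i,
\qquad
x^{(i+1)}=x_0\;p\,y\,p\,y_i\,p\;t_i .
$$

Take the $m$ occurrences of $p$ that begin the parenthesised factors of $x^{(i)}$, together with the occurrence at the end of the copy of $z$ before $x_{i+1}$. These $m+1$ occurrences are pairwise disjoint, and they include the three just displayed. Also $|ux^{(i)}v|\le3n\le(m+1)^2$. Lemma 6.3 therefore gives $ux^{(i)}v\approx_L ux^{(i+1)}v$. Hence $uxv\approx_L ux^{(m)}v$.

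Replacing $z^m$ by $z^{2m}$ in $ux^{(m)}v$ gives a word of length at most $3n+m|z|\le4n\le m^2$. So Lemma 5.2 applies and gives $ux^{(m)}v\approx_L ux'v$. ∎

**Why $L$ is regular.** The restriction on the contexts can be removed.

**Claim 6.5.** *The words $x$ and $x'$ of Lemma 6.4 satisfy $x\equiv_L x'$.*

*Proof.* We prove $uxv\approx_L ux'v$ by induction on $|u|+|v|$. If $|u|+|v|\le2|x|$, this is Lemma 6.4.

Otherwise suppose $|u|\ge|v|$; the other case is symmetric. Then $|u|>|x|\ge n_0$, so Lemma 6.4 applied to $u$ provides a shorter word $u'$. Both $xv$ and $x'v$ have length at most $2|u|$, so $u$ may be replaced by $u'$ in front of either of them. Consequently

$$
uxv\ \approx_L\ u'xv\ \approx_L\ u'x'v\ \approx_L\ ux'v ,
$$

where the middle step is the induction hypothesis. ∎

Every class of $\equiv_L$ therefore contains a word of length less than $n_0$. Hence $L$ is regular. By Lemma 5.2, its syntactic semigroup is aperiodic.

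**Why $L$ is first-order definable.** It remains to verify the identity in Theorem 3.1(2). Suppose that it fails. Then there are non-empty words $e,f,x,y,z$ with $e\equiv_L ee$ and $f\equiv_L ff$, and words $u,v$, such that for every $m$ exactly one of

$$
W_0=u\,e^{m+1}\,x\,f^{m+1}\,y\,e^{m+1}\,z\,f^{m+1}\,v,
$$

$$
W_1=u\,e^{m+1}\,z\,f^{m+1}\,y\,e^{m+1}\,x\,f^{m+1}\,v
$$

belongs to $L$.

Each of the four powers in $W_0$ has $m$ *junctions*, the edges leading from one copy of $e$ or $f$ to the next. Given $b\in\{0,1\}^m$, modify the successor structure of $W_0$ as follows. Whenever $b_i=1$, exchange the targets of the $i$-th junctions of the two powers of $e$, and do the same for the two powers of $f$. Every bit of the resulting structure is a constant or a literal in $b$.

A path that enters one power of $e$ reads $e^{m+1}$. It leaves through the end of the same power if $b$ has an even number of ones, and through the end of the other power otherwise. The two such paths together cover both powers. The same holds for $f$.

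The structure is thus a listing of $W_0$ in the even case and of $W_1$ in the odd case. Applying $C_{|W_0|}$ computes the parity of $b$, or its negation, in bounded depth and size $m^{O(1)}$. Parity has average sensitivity $m$, so this contradicts Theorem 2.2 for large $m$.

Hence the identity holds and $L\in\mathrm{FO}[+1]$. This proves Theorem 6.1. ∎

## 7. Open Problems

By Corollary 4.3, the inclusion $\mathrm{BPFO}[<]\subseteq\mathrm{FO}[+,\times]$ is equivalent to the derandomisation of uniform $\mathrm{BPAC}^0$, which we do not resolve. The following questions may be more accessible.

**Problem 1.** Does BPFO have the same expressive power as FO on ranked trees given by their child relations?

**Problem 2.** Corollary 4.2 implies that BPFO with order and addition defines the same languages with a neutral letter as $\mathrm{BPFO}[+,\times]$. Do the two logics agree on all languages?
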